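\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\begin{document}
\title{The maximum Mahler volume of a canonical Fano polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In every sufficiently large dimension, the largest Mahler volume of a lattice polytope with exactly one interior lattice point is determined. It is attained by the Sylvester simplex alone. As an application, we obtain the sharp upper bound for the product of the degree and the stringy Euler number of a toric Fano variety with canonical singularities.
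\end{abstract}
\maketitle

\section{Introduction}
A toric Fano variety $X$ with canonical singularities corresponds to a lattice polytope $P$ whose only interior lattice point is the origin. The normalised volume $\Vol(P^\vee)$ of the dual polytope is the anticanonical degree of $X$, and $\Vol(P)$ is its stringy Euler number (\cite{Bat98}). In each dimension $d$ there are finitely many such polytopes (\cite{Hen83,LZ91}). They have been classified up to dimension three (\cite{Kas10}). Beyond that one looks for sharp bounds on their invariants.

The known bounds involve the Sylvester sequence $s_1,s_2,\ldots=2,3,7,43,\ldots$. For $d\geq4$, both $\Vol(P)$ and $\Vol(P^\vee)$ are at most $2(s_d-1)^2$ when $P$ is a simplex. This is due to Nill for reflexive simplices (\cite{Nil07}), and to Averkov, Kr\"umpelmann and Nill in general (\cite{AKN15}). Balletti, Kasprzyk and Nill extended the bound on $\Vol(P^\vee)$ to arbitrary $P$ (\cite{BKN22}).

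The \emph{Mahler volume} $\Vol(P)\Vol(P^\vee)$ is also treated in~\cite{Nil07,AKN15}. For simplices its maximum is $(s_{d+1}-1)^2$, about a quarter of the product of the two separate maxima. For other polytopes the methods above do not apply. The degree is bounded by passing to a subpolytope, and this loses control of $\Vol(P)$. The best general estimate that we know of combines~\cite{BKN22} with the inequality $\Vol(P)\leq d!(s_{d+1}-1)^d$ of~\cite{AKN15}, and has exponent about $d+1$ in place of $2$.

This paper shows that the bound $(s_{d+1}-1)^2$ holds for every $P$ once $d$ is large enough, with a unique case of equality. The polytope need not be simplicial or reflexive. The threshold for $d$ is effective, but we have not computed it, and the finitely many smaller dimensions are not settled here.

\section{Fano Polytopes and the Sylvester Simplex}
Let $N\cong\Z^d$ be a lattice with dual $M$. We write $\Vol$ for volume within the affine span, normalised so that a unimodular simplex has volume one. If $P\subset N_\R$ has the origin in its interior, then $P^\vee:=\{y\in M_\R:\langle y,v\rangle\geq-1\text{ for all }v\in P\}$. A $d$-dimensional lattice polytope is \emph{Fano} if the origin is its only interior lattice point.

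Let $s_1:=2$, $s_{k+1}:=s_k^2-s_k+1$ and $t_k:=s_k-1$. Then
$$t_{k+1}=t_ks_k=s_1\cdots s_k,\qquad\sum_{i\leq k}\frac1{s_i}=1-\frac1{t_{k+1}}.$$
The $s_i$ are pairwise coprime, $\log t_k$ has order $2^k$, and $t_1\cdots t_k\leq t_{k+1}\leq4t_1\cdots t_k$. With $f_1,\ldots,f_k$ the standard basis of $\Z^k$, the \emph{Sylvester simplex} is
$$\Sigma_k:=\conv\{0,s_1f_1,\ldots,s_kf_k\}.$$
It has volume $t_{k+1}$. Its only interior lattice point is $\one:=(1,\ldots,1)$, with barycentric coordinates $1/t_{k+1},1/s_1,\ldots,1/s_k$. It follows that the vectors $s_if_i-\one$ form a basis of $\Z^k$.

If the origin has positive barycentric coordinates $b_i$ in a simplex $S$, then (see~\cite{AKN15})
\begin{equation}\label{eq:simplex}
\Vol(S)\Vol(S^\vee)=\prod_ib_i^{-1}.
\end{equation}
Hence $\Sigma_d-\one$ has Mahler volume $t_{d+1}^2$.

\begin{thm}\label{thm:main}
There is a constant $d_0$ such that every Fano polytope $P$ of dimension $d\geq d_0$ satisfies
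$$\Vol(P)\Vol(P^\vee)\leq t_{d+1}^2.$$
Equality holds if and only if $P$ is unimodularly equivalent to $\Sigma_d-\one$.
\end{thm}

Three results will be quoted.

\begin{thm}[\cite{BKN22}]\label{thm:BKN}
A Fano polytope of dimension $d\geq4$ has $\Vol(P^\vee)\leq2t_d^2$.
\end{thm}
\begin{thm}[\cite{AKN20}]\label{thm:AKN}
A lattice $n$-simplex with $k\geq1$ interior lattice points has volume at most $k(n+1)t_n^2$.
\end{thm}
\begin{thm}[\cite{KL88}]\label{thm:flat}
A convex body in $\R^n$ without interior lattice points has lattice width $O(n^2)$.
\end{thm}

A convex body contains two half-size copies of itself with disjoint interiors. So the last bound also holds for bodies with one interior lattice point.

We use the following facts about a lattice polytope $R$ without further comment. A lattice simplex $\sigma\subset R$ of any dimension has $\Vol(\sigma)\leq\Vol(R)$, and its lattice points have barycentric coordinates in $\Vol(\sigma)^{-1}\Z$. With respect to any full-dimensional simplex $\Delta\subset R$, the points of $R$ have barycentric coordinates of absolute value at most $\Vol(R)/\Vol(\Delta)$. Finally, if $z$ is an interior lattice point and $g$ is affine and non-negative on $R$, then
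\begin{equation}\label{eq:height}
g\leq\Vol(R)\,g(z)\quad\text{on }R.
\end{equation}
This is clear for the primitive equations of the facets, and $g$ is a non-negative combination of those.

\begin{defn}
Let $R$ be a lattice polytope with the origin in its interior, let $e$ be a primitive lattice vector, and let $R\cap\R e=[-\xi e,\delta e]$. Choose a lattice simplex $\tilde\sigma$ in a facet of $R$, with $\delta e$ in its relative interior. Its image $\sigma$ under projection along $e$ is a \emph{roof} of $R$ in the direction $e$.
\end{defn}

The roof is a lattice simplex of the same dimension $n$ as $\tilde\sigma$, and the origin is in its relative interior. Writing $\delta e$ in barycentric coordinates gives
\begin{equation}\label{eq:roof}
\delta\Vol(\sigma)\in\Z_{>0}.
\end{equation}
The simplex $S:=\conv(\tilde\sigma\cup\{-\xi e\})$ has volume $(\xi+\delta)\Vol(\sigma)$. Taking duals within the linear spans, \eqref{eq:simplex} yields
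\begin{equation}\label{eq:roofdual}
\Vol(S^\vee)=\delta^{-1}(1+\delta/\xi)^{n+1}\Vol(\sigma^\vee).
\end{equation}
As in~\cite{Kas10,BKN22}, dual volumes will be bounded by passing to subpolytopes such as $S$.

\begin{lem}\label{lem:sub}
\textup{(i)} A lattice polytope in $\Sigma_k$ with $\one$ in its interior contains $s_1f_1,\ldots,s_kf_k$.

\textup{(ii)} A lattice simplex $\sigma\subsetneq\Sigma_k$ with $\one$ in its relative interior has $\Vol(\sigma)\leq(1-1/s_k)t_{k+1}$.
\end{lem}
\begin{proof}
(i) Let $x\neq s_lf_l$ be a lattice point of $\Sigma_k$, and put $a:=\sum_{i<l}x_i/s_i\in t_l^{-1}\Z$. Then $x_l\leq t_l(1-a)+(1-a)$, and the inequality is strict if $a=0$. By integrality $a+x_l/t_l\leq1$. The point $\one$ satisfies this with equality.

(ii) Some vertex of $\sigma$ is not a vertex of $\Sigma_k$, so its barycentric coordinates are all at most $1-1/s_k$. Extend $\sigma$ to a lattice $k$-simplex in $\Sigma_k$. The volume is convex in each of the other $k$ vertices, so it is largest when these are vertices of $\Sigma_k$. This gives the bound.
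\end{proof}

The proof of Theorem~\ref{thm:main} has three steps:
\begin{itemize}
\item[(i)] Project $P$ one dimension at a time, until it lands in a Sylvester simplex;
\item[(ii)] Estimate $\Vol(P^\vee)$ and $\Vol(P)$ along this tower, and deduce that $P$ lies in $\Sigma_d$;
\item[(iii)] Show that cutting a corner from $\Sigma_d$ decreases the Mahler volume.
\end{itemize}

Throughout, $d$ is large, implied constants are absolute, and $o(1)$ refers to $d\to\infty$. We put
$$t:=t_d,\qquad\tau:=t_{d-1},\qquad j_0:=\lfloor\tfrac12\log_2d\rfloor.$$
Then $\log t_{j_0}$ has order $\sqrt d$, and $d^{O(j)}=t_j^{o(1)}$ uniformly for $j\geq j_0-1$.

\section{Product--Sum Inequalities}
The first lemma follows the method of Hensley and Pikhurko (\cite{Hen83,Pik01}), in the form given for simplices in~\cite{Ave12,AKN20}.

Given $\beta_1\geq\cdots\geq\beta_n>0$, put $\pi_j:=\beta_1\cdots\beta_j$ and $\eps_j:=1-\beta_1-\cdots-\beta_j$. Call the sequence \emph{admissible} if $\pi_j\leq\eps_j$ for all $j$.

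Let $R$ be a lattice polytope with centroid $c$. The \emph{depth} of $z\in R$ is the largest $\gamma\leq1$ with $z\in\gamma c+(1-\gamma)R$. Equivalently, it is the minimum of $g(z)/g(c)$ over non-zero affine functions $g\geq0$ on $R$.

\begin{lem}\label{lem:ps}
Let $z=\sum_{i\leq n}\beta_iv_i+\eps_nw$ be an interior lattice point of $R$, where $\eps_n>0$, $w\in R$, and the $v_i$ are lattice points of $R$. Then $(\beta_i)$ is admissible in each of the following cases:
\begin{itemize}
\item[(i)] $R$ is Fano, $z=0$, and the $v_i$ are linearly independent;
\item[(ii)] $w=c$, and no interior lattice point has depth greater than $\eps_n$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $\pi_j>\eps_j$. Writing $m:=m_1+\cdots+m_j$, the map $(m_i)\mapsto(m_i-m\beta_i)$ on $\R^j$ has determinant $\eps_j$. By Minkowski's theorem there is a non-zero integer vector with $|m_i-m\beta_i|<\beta_i$ for all $i\leq j$. Clearly $m\neq0$, and we may take $m>0$.

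The lattice point $z':=(m+1)z-\sum_{i\leq j}m_iv_i$ is a convex combination of $v_1,\ldots,v_n,w$ with positive coefficients, so it is interior. In case~(i) it is non-zero. In case~(ii) its depth is at least $(m+1)\eps_n$. Both are impossible.
\end{proof}

The first inequality below is known (see~\cite{Sou05,AKN15}). We prove it by an identity that also gives stability. Let $\phi(u):=\log u+1/u-1$, which is positive for $u\neq1$.

\begin{lem}\label{lem:adm}
An admissible sequence satisfies, for every $j$,
$$\eps_j\geq\frac1{t_{j+1}}\qquad\text{and}\qquad\log(\pi_jt_{j+1})\geq\sum_{i\leq j}\phi(\beta_is_i)-\frac{\eps_j}{\beta_j}.$$
\end{lem}
\begin{proof}
Let $a_i:=\eps_i-1/t_{i+1}$, so that $a_0=0$ and $\beta_i-1/s_i=a_{i-1}-a_i$. Then $\log(\beta_is_i)=\phi(\beta_is_i)+(a_{i-1}-a_i)/\beta_i$. Summing,
$$\log(\pi_jt_{j+1})=\sum_{i\leq j}\phi(\beta_is_i)+\sum_{i<j}a_i\Big(\frac1{\beta_{i+1}}-\frac1{\beta_i}\Big)-\frac{a_j}{\beta_j}.$$
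If $j$ were the first index with $a_j<0$, this would give $\pi_j>1/t_{j+1}>\eps_j$. So all $a_j\geq0$, and both claims follow.
\end{proof}

\begin{cor}\label{cor:deep}
A deepest interior lattice point of $R$, of depth $\gamma$, can be written as $\sum_{i\leq n}\beta_iv_i+\gamma c$. Here the $v_i$ are $n\leq\dim R$ affinely independent vertices of a facet, $(\beta_i)$ is admissible, and $\gamma\geq1/t_{n+1}$.
\end{cor}
\begin{proof}
The point lies in $\gamma c+(1-\gamma)\partial R$. Apply Carath\'eodory's theorem and the last two lemmas.
\end{proof}

\begin{lem}\label{lem:stable}
Let $\beta_1,\ldots,\beta_{d-1}$ be admissible, with $\eps_{d-1}\leq d^{O(d)}/t$. Then $\eps_j=t_{j+1}^{-1+o(1)}$ and $\beta_j=t_j^{-1+o(1)}$ for $j\geq j_0$. Moreover $|\beta_is_i-1|\leq t_{j_0+3}^{-3}$ for $i\leq j_0+2$.
\end{lem}
\begin{proof}
For $j\leq d-1$ we have $\eps_{j-1}\geq1/\tau\geq2\eps_{d-1}$. Hence $\beta_j\geq\eps_{j-1}/(2d)\geq1/(2dt_j)$, and $\pi_j\geq(2d)^{-j}/t_{j+1}$.

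Put $X_j:=\log(\pi_j\eps_jt_{j+1}^2)$. Admissibility gives $X_j\geq2\log(\pi_{j-1}\beta_jt_j^2)$, that is,
\begin{equation}\label{eq:halve}
X_{j-1}\leq\tfrac12X_j+\log(\eps_{j-1}/\beta_j).
\end{equation}
Since $X_{d-1}\leq O(d\log d)$, we obtain $X_j\leq O(j\log d)$, and so $\eps_j\leq d^{O(j)}/t_{j+1}$. With Lemma~\ref{lem:adm} this proves the first assertion.

For $j\geq j_0$ the last term of~\eqref{eq:halve} is therefore at most $t_j^{-1+o(1)}$. Taking $J:=j_0+7$, we find $X_J\leq t_{J+1}^{-1+o(1)}+2^{-d/2}$. By Lemma~\ref{lem:adm},
$$\sum_{i\leq J}\phi(\beta_is_i)\leq\tfrac12X_J+\eps_J/\beta_J\leq t_J^{-1+o(1)}.$$
Thus $|\beta_is_i-1|\leq t_J^{-0.4}$, and $t_J\geq t_{j_0+3}^{16}$.
\end{proof}

\section{A Tower of Projections}
From now on $P$ is a Fano polytope with
\begin{equation}\label{eq:ext}
\Vol(P)\Vol(P^\vee)\geq t_{d+1}^2>t^4.
\end{equation}
We must show that $P$ is equivalent to $\Sigma_d-\one$. By Theorem~\ref{thm:BKN}, $\Vol(P)\geq t^2/2$.

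A complete flag of saturated sublattices $0=M_0\subset\cdots\subset M_d=M$ gives quotients $N_j:=\mathrm{Hom}(M_j,\Z)$ of $N$. Let $P_j$ be the image of $P$ in $(N_j)_\R$, let $e_j$ generate the kernel of $N_j\to N_{j-1}$, and let $\omega_j$ be the lattice length of the longest fibre of $P_j\to P_{j-1}$. As in Korkine--Zolotarev reduction, we choose $M_1,M_2,\ldots$ in turn so that each $\omega_j$ is as small as possible. The polytopes $P_j$ need not be Fano.

\begin{lem}\label{lem:widths}
For $1\leq j\leq d$ we have $d^{-O(j)}t_j\leq\omega_j\leq d^4t_j$ and $\Vol(P_j)\leq d^{O(j)}t_{j+1}$. For $j<d$, every interior lattice point of $P_j$ has depth between $d^{-O(j)}/t_{j+1}$ and $d^{O(j)}/t_{j+1}$.
\end{lem}
\begin{proof}
The centroid $c$ of $P$ satisfies $c+(P-P)/(d+1)\subset P$. Let $c'\in P$ lie over the centroid of $P_j$. By the same inclusion for $P_j$, we may choose $c'$ in $(c+dP)/(d+1)$. Then $c'+(P-P)/(d+1)^2\subset P$.

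Let $K$ be the intersection of $P-P$ with the kernel of the projection to $(N_j)_\R$. By the choice of $M_{j+1}$, its lattice width is $2\omega_{j+1}$. If $z$ is an interior lattice point of $P_j$ of depth $\gamma$, then the fibre of $P$ over $z$ contains a translate of $\gamma K/(d+1)^2$. This fibre has at most one interior lattice point. Theorem~\ref{thm:flat} gives
\begin{equation}\label{eq:depthwidth}
\gamma\,\omega_{j+1}\leq O(d^4).
\end{equation}
Corollary~\ref{cor:deep} and its proof hold with any interior point in place of the centroid. Using the image of $c$ there saves a factor $d+1$, and gives $\omega_{j+1}\leq O(d^3)t_{j+1}\leq d^4t_{j+1}$.

Put $\Pi_j:=\omega_1\cdots\omega_j$. Then $\Pi_j\leq d^{4j}t_{j+1}$ and $\Vol(P_j)\leq j!\,\Pi_j$. By~\eqref{eq:height}, every interior lattice point has depth at least $1/\Vol(P_j)$. Hence~\eqref{eq:depthwidth} implies that $\Pi_{j+1}\leq d^5j!\,\Pi_j^2$. Descending from $\Pi_d\geq t^2/(2\,d!)$ we obtain
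$$\log\Pi_j\geq2^{j+1-d}\log t-O(j\log d)\geq\log t_{j+1}-O(j\log d).$$
So $\omega_j=\Pi_j/\Pi_{j-1}\geq d^{-O(j)}t_j$. The upper bound for the depth now follows from~\eqref{eq:depthwidth}.
\end{proof}

\begin{lem}\label{lem:fibre}
Let $j_0\leq j<d$, and let $\ell$ be the length of the fibre of $P_j$ over an interior lattice point of $P_{j-1}$. Every lattice point of this fibre is within $d^{O(j)}\ell/t_j$ of an end. Consequently $\ell\leq1+t_j^{-0.9}$.
\end{lem}
\begin{proof}
Let $z$ be a lattice point of the fibre at distance $\theta>0$ from the nearer end. Let $g\geq0$ be affine on $P_j$ with $g(z)=1$. On the fibre, $g\leq1+\ell/\theta$. The fibrewise maximum of $g$ is concave on $P_{j-1}$, so~\eqref{eq:height} gives $g\leq(1+\ell/\theta)\Vol(P_{j-1})$ on $P_j$. Since $z$ has depth at most $d^{O(j)}/t_{j+1}$, we get $1+\ell/\theta\geq d^{-O(j)}t_j$. The middle part of the fibre thus has no lattice point, and so has length at most one.
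\end{proof}

Write the fibre of $P_j$ over the origin as $[-\xi_je_j,\delta_je_j]$, choosing the sign of $e_j$ so that $\delta_j\leq\xi_j$. Put $\ell_j:=\xi_j+\delta_j$. By~\eqref{eq:roof}, $\delta_j\geq1/\Vol(P_{j-1})$ for all $j$. For $j_0\leq j<d$, both $\delta_j$ and $\delta_j/\ell_j$ are at most $d^{O(j)}/t_j$.

\begin{defn}
The index $j$ is \emph{good} if some affine lattice isomorphism $N_j\to\Z^j$ maps $P_j$ into $\Sigma_j$. Such a map sends the origin to $\one$.
\end{defn}

\begin{prop}\label{prop:base}
The index $j_0$ is good.
\end{prop}
\begin{proof}
Write a deepest interior lattice point $p$ of $P_{d-1}$ as in Corollary~\ref{cor:deep}. Its depth is at most $d^{O(d)}/t$. Hence $n=d-1$, and Lemma~\ref{lem:stable} applies. We use the same letters for points and their projections.

\emph{Step 1: the vectors $v_1-p,\ldots,v_i-p$ are independent in $N_i$ for $j_0+2\leq i\leq d-1$.} This holds for $i=d-1$. Assume it for some $i>j_0+2$. In $P_i$ write $p=\sum_{l\leq i}\beta_lv_l+\eps_iw$. The simplex $\Delta:=\conv\{v_1,\ldots,v_i,w\}$ has volume at least $1/\eps_i$. So the points of $P_i$ have barycentric coordinates at most $t_i^{o(1)}$ in absolute value. As $P_i$ has a fibre of length $\omega_i$, adding $e_i$ changes each coordinate by at most $t_i^{-1+o(1)}$.

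If the claim fails for $i-1$, then $e_i$ is in the span of the $v_l-p$ with $l<i$. Moving from $p$ along $e_i$ then multiplies the coordinates of $v_i$ and $w$ by a common factor, which is at least one in one of the two directions. The other coordinates of $p$ are at least $\beta_{i-1}=t_{i-1}^{-1+o(1)}$. So one of $p\pm2e_i$ lies in $\Delta$, contrary to Lemma~\ref{lem:fibre}.

\emph{Step 2: a Sylvester simplex inside $P_i$, for $i:=j_0+2$.} Consider the lattice point
$$u:=t_{i+1}\Big(p-\sum_{l\leq i}v_l/s_l\Big).$$
If $g\geq0$ is the primitive equation of a facet of $P_i$, then
$$g(u)\geq t_{i+1}\sum_{l\leq i}(\beta_l-1/s_l)g(v_l)\geq-t_{i+1}^{-2}\Vol(P_i)>-1.$$
Hence $u\in P_i$. Take affine coordinates with $u=0$ and $v_l=s_lf_l$. Then $p=\one$, and the lattice contains $\Z^i$ because the $s_l$ are coprime.

The segment $[0,s_if_i]$ has lattice length at least $s_i$, which exceeds $\omega_l$ for every $l<i$. It must therefore be parallel to $e_i$. Put $j:=i-1$ and $q:=t_i$. Then $P_j$ has coordinates $x_1,\ldots,x_j$ and contains $\Sigma_j$. By the same argument, $f_j$ is parallel to $e_j$.

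\emph{Step 3: the opposite inclusion, one level lower.} The fibre of $P_i$ over the vertex $0$ of $\Sigma_j$ has length greater than $q$. By concavity and Lemma~\ref{lem:fibre},
\begin{equation}\label{eq:star}
(1-1.1/q)P_j\text{ contains no interior lattice point of }P_j.
\end{equation}
If the lattice were larger than $\Z^j$, it would contain a point of $(0,1]^j$ with some coordinate at most $1/2$. This violates~\eqref{eq:star}, so the lattice is $\Z^j$. Also by~\eqref{eq:star}, each point $\one-f_l$ is on the boundary of $P_j$. It lies in the relative interior of the facet $x_l=0$ of $\Sigma_j$, so $P_j\subset\R_{\geq0}^j$.

Suppose that a vertex $x$ of $P_j$ has $\sum_{l<j}x_l/s_l>1$. Then $a:=\sum_{l\leq j}x_l/s_l\geq1+1/t_j$. With $\lambda:=1/(as_j)$, the point $\one-\lambda x$ is non-negative. So $\one$ is a non-negative combination of $x$ and the $s_lf_l$, of total weight
$$1-1/q-\lambda(a-1)\leq1-1/q-1/s_j^2\leq1-1.5/q.$$
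This contradicts~\eqref{eq:star}. Hence $P_{j-1}\subset\Sigma_{j-1}$, and $j-1=j_0$.
\end{proof}

\section{The Volume of the Dual Polytope}
Write $X\lesssim Y$ for $X\leq Y\exp(d^{O(1)}2^{d/2})$. The extra factor is $t^{o(1)}$, and up to $d$ such estimates may be multiplied together. Put $P':=P_{d-1}$. By the last section, $t_i\lesssim1/\delta_i\lesssim t_i$ for all $i<d$.

\begin{lem}\label{lem:dualvol}
Let $i<d$, and let $R\subset P_i$ be a lattice polytope with the origin in its interior. Then $\Vol(R^\vee)\lesssim t_{i+1}$.
\end{lem}
\begin{proof}
By~\eqref{eq:height}, $0\leq1+\langle y,v\rangle\leq\Vol(R)$ for $y\in R^\vee$ and $v\in R$. Using $i$ independent vertices we get $\Vol(R^\vee)\leq i!\Vol(R)^i$, which is $\lesssim1$ when $i\leq d/2$.

Let $i>d/2$. Take a roof $\sigma$ of $R$ in whichever direction $\pm e_i$ has the nearer boundary point, at distance $\delta\leq\delta_i$. Then $\Vol(\sigma)\geq d^{-O(d)}t_i$. By Lemmas~\ref{lem:widths} and~\ref{lem:fibre}, $P_{i-1}$ has at most $2^d\prod_{l\leq j_0}(\omega_l+1)\leq d^{O(d)}$ interior lattice points, and the same bound holds for $\sigma$. If $\dim\sigma\leq i-2$, Theorem~\ref{thm:AKN} would give $\Vol(\sigma)\leq d^{O(d)}t_{i-1}$, which is too small. So $\sigma$ is full-dimensional in $P_{i-1}$. By~\eqref{eq:roof} and~\eqref{eq:roofdual},
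$$\Vol(R^\vee)\leq2^i\Vol(P_{i-1})\Vol(\sigma^\vee)\leq d^{O(d)}t_i\Vol(\sigma^\vee).$$
Now repeat the argument with $\sigma$ in place of $R$.
\end{proof}

\begin{lem}\label{lem:sections}
Let $L\subset M_{d-1}$ be a saturated sublattice. Every section of $P'^\vee$ parallel to $L$ has volume $\lesssim\prod t_l$, the product being over those $l$ with $L\cap M_l\neq L\cap M_{l-1}$.
\end{lem}
\begin{proof}
Choose $y_l\in P_l^\vee\subset P'^\vee$ with $\langle y_l,e_l\rangle=-1/\delta_l$. These vectors form a basis of determinant $\prod_l\delta_l^{-1}\gtrsim t$. By Lemma~\ref{lem:dualvol} and Cramer's rule, all points of $P'^\vee$ have coordinates $\lesssim1$ in this basis, in absolute value. On a basis of $L$ adapted to the flag, the coordinates indexed by the given $l$ form a triangular matrix. Its diagonal entries are non-zero integer multiples of the $\delta_l$. The bound follows.
\end{proof}

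Write $e,\delta,\xi,\ell$ for $e_d,\delta_d,\xi_d,\ell_d$, and put $\rho:=\delta/\ell\leq1/2$. We have $\xi\leq1$ since $P$ is Fano, and $\ell\geq\omega_d/\Vol(P')\gtrsim1$ by~\eqref{eq:height}.

Fix a roof $\sigma$ of $P$ in the direction $e$, of dimension $n$, with $\tilde\sigma$ and $S$ as in~\eqref{eq:roofdual}. Let $v_1,\ldots,v_{n+1}$ be the vertices of $\sigma$, and let $b_1\geq\cdots\geq b_{n+1}$ be the barycentric coordinates of the origin. The vertices of $\tilde\sigma$ are linearly independent. By Lemma~\ref{lem:ps}(i) with $w=-\xi e$, the numbers $\beta_i:=(1-\rho)b_i$ are admissible, and $\eps_{n+1}=\rho$. As $d\beta_i\geq\eps_{i-1}-\rho$, we have
\begin{equation}\label{eq:weights}
\beta_i\geq1/(2dt_i)\quad\text{whenever }\rho\leq1/(2t_i).
\end{equation}

Split $N=N_{d-1}\oplus\Z e$. Then $P$ lies between the graphs of affine functions $g_-\leq g_+$ on $P'$, where $g_-(0)=-\xi$, $g_+(0)=\delta$, and the upper graph contains $\tilde\sigma$. For $y\in P^\vee$ define
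$$h:=\langle y,e\rangle\in[-1/\delta,1/\xi],\qquad F(z):=1+\langle y,z+g_+(z)e\rangle.$$
Then $F\geq0$ on $\sigma$, and $F(0)\leq2$. Hence
\begin{equation}\label{eq:F}
0\leq F(v_i)\leq2/b_i.
\end{equation}

\begin{prop}\label{prop:dual}
We have $n\in\{d-2,d-1\}$ and $\delta\lesssim1/t_{n+1}$. The roof $\sigma$ projects injectively into $P_n$, and
$$\Vol(S^\vee)\leq(1+t_n^{-0.8})\,t_{n+1}/\delta.$$
In particular $\ell\leq1+\tau^{-0.9}$.
\end{prop}
\begin{proof}
Since $\Vol(P)\lesssim t^2$, assumption~\eqref{eq:ext} gives $\Vol(P^\vee)\gtrsim t^2$. If $n=d-1$, then~\eqref{eq:roofdual} and Lemma~\ref{lem:dualvol} give $\Vol(P^\vee)\lesssim t/\delta$. So $\delta\lesssim1/t$.

Suppose that $n\leq d-2$. Let $m\leq n$ be the largest index with $\rho\leq1/(2t_m)$, or $m=0$ if $n=0$. Then $1/\rho\lesssim t_{m+1}$. This holds by definition when $m<n$, and by~\eqref{eq:roof} and Theorem~\ref{thm:AKN} when $m=n$.

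Consider the slice of $P^\vee$ on which $h$ is fixed. The function $F+|h|(g_+-g_-)$ is non-negative on $P'$ and is at most $2/\rho$ at the origin. So the slice lies in a translate of $(2/\rho)P'^\vee$. By~\eqref{eq:weights} and~\eqref{eq:F}, its width with respect to $v_i$ is at most $4dt_i$ for $i\leq m$. Apply Lemma~\ref{lem:sections} to the annihilator $L$ of $v_1,\ldots,v_m$, and integrate over $h$. We obtain
$$\Vol(P^\vee)\lesssim\rho^{-(d-m)}\prod_{i\leq m}t_i\prod_{m<l<d}t_l\lesssim t\cdot t_{m+1}^{d-m}.$$
If $m\leq d-3$ this is $\lesssim t^{7/4}$, which is impossible. So $m=n=d-2$ and $\rho\lesssim1/\tau$.

If $\sigma$ does not project injectively into $P_{d-2}$, then $L\subset M_{d-2}$. The factor $t_{d-1}$ from Lemma~\ref{lem:sections} can then be replaced by $t_{d-2}$, and again $\Vol(P^\vee)\lesssim t^{7/4}$.

In both cases, the image of $\sigma$ in $P_n$ has volume at least $1/\delta\gtrsim\Vol(P_n)$. Therefore
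\begin{equation}\label{eq:macro}
\text{points of $P_n$ have barycentric coordinates of size $\lesssim1$ in $\sigma$.}
\end{equation}
Let $c$ be the centroid of $P_n$. By Lemma~\ref{lem:widths} there is an affine $g\geq0$ on $P_n$ with $g(c)=1$ and $g(0)\lesssim1/t_{n+1}$. By~\eqref{eq:macro} some $g(v_i)\gtrsim1$, so $b_{n+1}\lesssim1/t_{n+1}$. Thus $\eps_n=\beta_{n+1}+\rho\lesssim1/t_{n+1}$, and $\eps_n/\beta_n\lesssim1/t_n$ by~\eqref{eq:weights}. Since $b_{n+1}\Vol(\sigma)\geq1$, formula~\eqref{eq:simplex} and Lemma~\ref{lem:adm} give
$$\Vol(\sigma^\vee)\leq1/\pi_n\leq t_{n+1}\exp(\eps_n/\beta_n).$$
Finally, apply~\eqref{eq:roofdual}.
\end{proof}

\section{The Volume of the Polytope}
The aim of this section is the following statement.

\begin{prop}\label{prop:primal}
Either $d-1$ is good, or $\Vol(P)\Vol(P')\leq(1-\tau^{-0.7})t^3$. In both cases
$$\Vol(P_{d-2})\leq(1+o(1))\tau\quad\text{and}\quad\Vol(P)\leq(1+o(1))\tau^3\Vol(\Phi),$$
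where $\Phi$ is the fibre of $P$ over the origin of $P_{d-2}$.
\end{prop}

For integers $m\geq0$ define
$$I_j(m):=\sup_g\frac{(j+m)!}{m!}\int_{P_j}g^m.$$
Here the lattice has covolume one, and $g$ ranges over concave functions $g\geq0$ on $P_j$ with $g(0)=1$. Passing to a tangent, it is enough to consider affine $g$. Note that $I_j(0)=\Vol(P_j)$. If $\Phi$ is the fibre of $P_{j+2}$ over the origin of $P_j$, the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:BM}
\Vol(P_{j+2})\leq I_j(2)\Vol(\Phi).
\end{equation}

\begin{lem}\label{lem:moments}
\textup{(i)} If $j\geq2$ is good, then $I_j(m)\leq t_{j+1}^{m+1}$.

\textup{(ii)} If $m=0$ or $\ell_j\geq4\delta_j$, then $I_j(m)\leq\ell_j(\ell_j/\delta_j)^mI_{j-1}(m+1)$.
\end{lem}
\begin{proof}
(i) Regard $P_j$ as a subset of $\Sigma_j$, so that $g(\one)=1$. By Lemma~\ref{lem:sub}, $a_l:=g(s_lf_l)\geq0$. Put $a_0:=\max(g(0),0)$. We claim that $\sum_la_l\leq t_{j+1}$. This is clear if $g(0)\geq0$. Otherwise note that $\one-f_j/t_j\in P_j$ by~\eqref{eq:roof}. The slope $(a_j-g(0))/s_j$ is thus at most $t_j$, so $g(0)\geq-t_{j+1}$. Hence $\sum_{l\geq1}a_l/s_l\leq2$, and $\sum_la_l\leq2s_j\leq t_{j+1}$.

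Now $g$ is at most the affine function on $\Sigma_j$ with vertex values $a_l$. For that function the normalised integral is $t_{j+1}$ times the sum of all monomials of degree $m$ in the $a_l$. This is at most $t_{j+1}(\sum_la_l)^m$.

(ii) Let $\alpha\leq1/\delta_j$ be the absolute slope of $g$ along $e_j$, and let $G$ be the fibrewise maximum of $g$. Then $G$ is concave, and $G(0)\leq1+\alpha\xi_j$.

If $m=0$ or $\alpha\leq1/\ell_j$, bound the integral over each fibre by its length times $G^m$. H\"older's inequality gives the bound $(m+1)2^m\ell_jI_{j-1}(m+1)$, which suffices.

Otherwise bound it by $G^{m+1}/((m+1)\alpha)$. This gives the bound $\alpha^{-1}(1+\alpha\xi_j)^{m+1}I_{j-1}(m+1)$. The coefficient is convex in $\log\alpha$. At $\alpha=1/\ell_j$ it is at most $2^{m+1}\ell_j$, and at $\alpha=1/\delta_j$ it equals $\ell_j(\ell_j/\delta_j)^m$.
\end{proof}

\begin{lem}\label{lem:step}
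Let $j_0<j\leq d$ and $q:=t_j$. Suppose that $j-1$ is good and that $\ell_j\leq1+q^{-0.9}$. Then one of the following holds:
\begin{itemize}
\item[(a)] $j$ is good;
\item[(b)] $\delta_j\geq(1+q^{-0.6})/q$;
\item[(c)] $\Vol(P_j)\leq(1-q^{-0.6})q^2$;
\item[(d)] $j<d$ and $\Vol(P_{j+1})\leq(\frac12+o(1))q^4$.
\end{itemize}
\end{lem}
\begin{proof}
Assume that~(b) fails. As $s_{j-1}\leq q^{0.6}$, Lemma~\ref{lem:sub}(ii) and~\eqref{eq:roof} show that the roof of $P_j$ in the direction $e_j$ is $\Sigma_{j-1}$, and that $\delta_j=1/q$.

Add a coordinate $x_j$ along $e_j$, equal to one at the origin. The vectors $s_lf_l-\one$ are a basis of $\Z^{j-1}$. So after a shear, the vertices of the upper facet over the points $s_lf_l$ have $x_j=0$. Since $\delta_j=1/q$, the remaining vertex is $s_jf_j$. Thus $P_j$ contains $s_1f_1,\ldots,s_jf_j$, and it satisfies all the inequalities of $\Sigma_j$ except perhaps $x_j\geq0$.

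Assume that~(a) fails too, so that some point of $P_j$ has $x_j\leq-1$. Let $x_j\geq g(x_1,\ldots,x_{j-1})$ be a supporting inequality with $g(\one)=1-\xi_j$. Then $g(s_lf_l)\leq0$ for $l<j$, and $g\leq-1$ at some vertex of $\Sigma_{j-1}$. With $a:=\sum_{l<j}|g(s_lf_l)|/s_l$ we have $g(0)=q(1-\xi_j+a)$.

Suppose first that some $g(s_lf_l)\leq-1$, so that $a\geq1/s_{j-1}$. Integrating between the two hyperplanes,
$$\Vol(P_j)\leq q\big(s_j-g(0)+s_{j-1}a\big)=q^2\big(\ell_j-a(1-1/t_{j-1})\big).$$
This gives~(c).

Otherwise $g(0)\leq-1$, so $\xi_j\geq1+1/q$. Returning to linear coordinates, $-e_j$ is an interior point of $P_j$, and hence $j<d$. Let $\lambda(u)$ be the length of the fibre of $P_{j+1}$ over $-ue_j$. This concave function is at most $1+o(1)$ at $u=0$ and $u=1$. For $j+1<d$ this is Lemma~\ref{lem:fibre}, and for $j+1=d$ it follows from Proposition~\ref{prop:dual} and the Fano condition.

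The domain of $\lambda$ extends beyond each end of $[0,1]$ by at least $1/q$ and by at most $o(1)$. So $\lambda\leq(1+o(1))(1+q\min(u,1-u))$ on $[0,1]$, and $\lambda=O(1)$ elsewhere. The fibre of $P_{j+1}$ over the origin of $P_{j-1}$ therefore has normalised area at most $(\frac12+o(1))q$. Now~\eqref{eq:BM} and Lemma~\ref{lem:moments}(i) give~(d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:primal}]
If $j_0,\ldots,d-1$ are all good, use Lemma~\ref{lem:moments}(i) and~\eqref{eq:BM}. Otherwise let $j$ be the first of them that is not good. Then $j>j_0$ by Proposition~\ref{prop:base}. Put $q:=t_j$, $\eta:=q^{-0.9}$ and $\theta:=q^{-0.6}$. We have $\ell_i\leq1+\eta$ for $j\leq i\leq d$.

Set $V_{j-1}=D_{j-1}:=q$, and
$$V_i:=\ell_iV_{i-1}D_{i-1},\qquad D_i:=D_{i-1}\ell_i/\delta_i.$$
By Lemma~\ref{lem:moments}, $I_i(m)\leq V_iD_i^m$ for $i<d$, and $\Vol(P)\leq V_d$. Divide $V_i$, $D_i$ and $\Vol(P_i)$ by $q^{2^{i-j+1}}$, and call the logarithms $u_i$, $z_i$ and $U_i$. Then $u_{j-1}=z_{j-1}=0$. Since $1/\delta_i\leq\Vol(P_{i-1})$,
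$$U_i\leq u_i\leq u_{i-1}+z_{i-1}+\eta,\qquad z_i\leq z_{i-1}+U_{i-1}+\eta.$$
In particular all three are at most $O(\eta)$ for $i\leq j+3$. If $z_i\leq-\theta/2$ for some $i\leq j+2$, then all three are at most $-\theta/3$ at every later index.

Apply Lemma~\ref{lem:step}. In case~(b), $z_j\leq-\theta/2$. In case~(c), $U_j\leq-\theta$, and so $z_{j+1}\leq-\theta/2$. In case~(d), $U_{j+1}\leq-\theta$, and so $z_{j+2}\leq-\theta/2$ if $j+2\leq d$. In every case $u_i,z_i\leq O(\eta)$ for all $i$, and one of $U_{d-1},U_d$ is at most $-\theta/3$.

Since $q^{2^{i-j+1}}\leq t_{i+1}$, the bounds on $u_{d-2}$ and $z_{d-2}$ give the last two inequalities of the proposition. Moreover $\Vol(P)\Vol(P')\leq\exp(-\theta/4)\,t^3$, and $\theta\geq\tau^{-0.6}$.
\end{proof}

\section{The Extremal Toric Fano Variety}
We first exclude a roof of dimension $d-2$. Neither volume need be small in this case, but one is large only at the expense of the other.

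\begin{lem}\label{lem:ridge}
The roof $\sigma$ of $P$ has dimension $d-1$.
\end{lem}
\begin{proof}
Suppose that $n=d-2$. Let $\psi\in M_{d-1}$ be primitive and vanish on $\sigma$. By Proposition~\ref{prop:dual}, $|\psi(e_{d-1})|\geq1$. Let $\chi(z+ue):=g_+(z)-u$, so that $\chi\geq0$ on $P$. Among the vertices of $P$ with $\pm\psi>0$, let $w_\pm$ minimise $\chi/|\psi|$, with minimum $\kappa_\pm$. Put $\kappa:=\kappa_++\kappa_-$.

\emph{The dual volume.} For $y\in P^\vee$ we have $1+\langle y,\cdot\rangle=F-h\chi$. Suppose that also $y+\lambda\psi\in P^\vee$, with $\lambda\geq0$. Evaluating at $w_\pm$ gives
$$\lambda\leq\sum_\pm\frac{1+\langle y,w_\pm\rangle}{|\psi(w_\pm)|}\leq-h\kappa+2|F(w)|,$$
where $w\in P'$ is the image of the point of $[w_-,w_+]$ at which $\psi$ vanishes. This point is in the span of $\sigma$. By~\eqref{eq:F} and~\eqref{eq:macro}, $|F(w)|\lesssim\Vol(\sigma)\lesssim\tau$.

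Projection along $\psi$ maps $P^\vee$ into the simplex $S^\vee$. There $h=-1/\delta$ at one vertex, and $h>0$ at the other $d-1$. So the mean of $\max(-h,0)$ is at most $1/(d\delta)$. Also $1/\delta\leq\Vol(P_{d-2})\leq(1+o(1))\tau$. By Proposition~\ref{prop:dual},
$$\Vol(P^\vee)\leq d\Vol(S^\vee)\Big(\frac\kappa{d\delta}+\tau^{1+o(1)}\Big)\leq(1+o(1))\tau^3\big(\kappa+o(\tau)\big).$$

\emph{The volume.} Let $\lambda(u)$ be the length of the fibre of $P$ over $ue_{d-1}$. On $P$ we have $\chi\geq\max(\kappa_+\psi,-\kappa_-\psi)$. Hence $\lambda(u)\leq\ell+au-\kappa\max(u,0)$ for some real $a$. From $\lambda(\delta_{d-1})\geq0$ we get
$$-a\leq\ell/\delta_{d-1}-\kappa\leq(1+o(1))\tau-\kappa.$$
For $u\geq0$, concavity gives $\lambda(u)\leq2\ell$. Integrating, and using $\xi_{d-1}\leq1+o(1)$, we find $\Vol(\Phi)\leq\max(\tau-\kappa,0)+o(\tau)$. By Proposition~\ref{prop:primal},
$$\Vol(P)\leq\tau^3\big(\max(\tau-\kappa,0)+o(\tau)\big).$$
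Since $\Vol(P)\geq t^2/2$, we have $\kappa\leq\tau$. The product of the two volumes is then at most $\tau^6\kappa(\tau-\kappa)+o(\tau^8)\leq(\frac14+o(1))t^4$. This contradicts~\eqref{eq:ext}.
\end{proof}

\begin{prop}\label{prop:inside}
The index $d$ is good, and $\Vol(P^\vee)\leq t^2+O(dt)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ridge}, $P^\vee\subset S^\vee$. Proposition~\ref{prop:dual} gives $\Vol(P^\vee)\leq(1+\tau^{-0.8})\,t\Vol(P')$. In view of~\eqref{eq:ext} and Proposition~\ref{prop:primal}, the index $d-1$ must be good. Hence $\Vol(P)\leq\ell t^2$ by Lemma~\ref{lem:moments}.

Regard $P'$ as a subset of $\Sigma_{d-1}$. By Lemma~\ref{lem:sub}(i), the vertices of $\sigma$ are the $s_lf_l$ and one more lattice point $w$. Put $r:=1-\sum_lw_l/s_l$. Then $\Vol(\sigma)=tr$, and $\delta=k/(tr)$ for an integer $k\geq1$. As $\delta\lesssim1/t$, we have $r\gtrsim1$.

The barycentric coordinates of $\one$ in $\sigma$ are $1/(tr)$ and the numbers $(1-w_l/(tr))/s_l$. Moreover $\sum_lw_l/(tr)\leq(1-r)/(\tau r)$. By~\eqref{eq:simplex},
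$$\Vol(\sigma^\vee)=t\prod_l\Big(1-\frac{w_l}{tr}\Big)^{-1}\leq t\exp\Big(\frac{1-r}2\Big).$$
Using~\eqref{eq:roofdual} and $r\leq\exp(r-1)$, we obtain
$$\Vol(P)\Vol(P^\vee)\leq(1+t^{-0.9})\,\frac{t^4}k\exp\Big(-\frac{1-r}2\Big).$$
If $w\neq0$ then $1-r\geq1/s_{d-1}$, which is much larger than $t^{-0.9}$. So~\eqref{eq:ext} forces $w=0$ and $k=1$.

Thus $\delta=1/t$. Since $\Vol(P)\geq t^2/2$ we have $\ell\geq1/2$, and~\eqref{eq:roofdual} gives $\Vol(P^\vee)\leq t^2+O(dt)$. By~\eqref{eq:ext}, $\Vol(P)\geq t^2-O(dt)$. Only case~(a) of Lemma~\ref{lem:step} is now possible for $j=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inside} we may assume that $Q:=P+\one$ lies in $\Sigma_d$. It contains every $s_lf_l$. Suppose that $Q\neq\Sigma_d$, so that $0\notin Q$. Put $T:=t_{d+1}$, and write
$$\Vol(P)=T-E,\qquad\Vol(P^\vee)=T+G.$$
Then $E\geq1$, and~\eqref{eq:ext} implies that $E<G=O(dt)$.

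Let $\nu(a):=\min_{x\in Q}\langle a,x\rangle$. Then $\Vol(P^\vee)=\int_{\R^d}\exp(\nu(a)-\sum a_l)\,da$. If $a$ has a negative coordinate, the minimum over $\Sigma_d$ is attained at some $s_lf_l$, and so equals $\nu(a)$. Therefore
$$G=\int_{\R_{\geq0}^d}\exp\Big(\nu(a)-\sum a_l\Big)\,da-1.$$
If $Q$ contained two unit vectors $f_i$ and $f_j$, then $\nu(a)\leq\min(a_i,a_j)$, which gives $G\leq1$. So $Q$ contains at most one. Hence $x_i+\frac12\sum_{l\neq i}x_l\geq1$ on $Q$ for some $i$, and $G>E\geq2^{d-1}$.

Let $\eta>0$ be maximal such that $(1-\eta)\one\in Q$. Apply~\eqref{eq:simplex} to the simplex spanned by this point and the $s_lf_l$. This gives
\begin{equation}\label{eq:gain}
T+G\leq T\Big(1+\frac{1-\eta}{T\eta}\Big)^d,\qquad\text{so }G\leq\frac{2d}\eta\text{ if }\eta\geq\frac1t.
\end{equation}
Since $G>2^{d-1}$, we must have $\eta<1/10$.

Choose an inequality $\langle a,x\rangle\geq1$ that is valid on $Q$ and tight at $(1-\eta)\one$. Then $a_l\geq1/s_l$ and $\sum a_l\leq1+2\eta$. Hence $a_l\leq1/s_l+1/T+2\eta$. In particular every $a_l\leq0.71$, and $a_d\leq1/t+2\eta$. The corner of $\Sigma_d$ on which $\langle a,x\rangle<1$ misses $Q$, so
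$$E\geq\prod_la_l^{-1}\geq\frac{1.4^{d-1}}{1/t+2\eta}.$$
As $E=O(dt)$, this forces $\eta\geq1/t$. But then $E\geq1.4^{d-1}/(3\eta)>G$ by~\eqref{eq:gain}, a contradiction. Hence $Q=\Sigma_d$.
\end{proof}

The vertices of $\Sigma_d-\one$ generate the lattice, so the associated variety is a weighted projective space. In geometric terms the result reads as follows.

\begin{thm}
Let $X$ be a toric Fano variety of dimension $d\geq d_0$ with at worst canonical singularities, and let $e_{\mathrm{st}}(X)$ be its stringy Euler number. Then
$$e_{\mathrm{st}}(X)\,(-K_X)^d\leq(s_{d+1}-1)^2.$$
Equality holds if and only if $X\cong\mathbb{P}(1,t_{d+1}/s_1,\ldots,t_{d+1}/s_d)$.
\end{thm}

\end{document}
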